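\documentclass{article}
\usepackage{amssymb, latexsym, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}_\mu}
\newcommand{\Ent}{\operatorname{Ent}}
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf The $W$-entropy formula and the quantization of dimension for the Witten Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{minipage}{120mm}
{\bf Abstract}. On a closed weighted manifold whose Bakry-Emery Ricci curvature is bounded below, the entropy of the heat kernel defines a non-increasing effective dimension $m(t)$. We prove that this dimension is quantized. In non-negative curvature, the distance from $m(t)$ to the integers is at most $C(m(t)-m(6t))$, and the Fisher metric of the heat kernel is equally close to a projection of constant rank. The constant $C$ is absolute: it depends neither on the dimension nor on the potential, and collapsing is allowed. As applications, we determine the entropy at all scales, prove a dimension-free $\varepsilon$-regularity theorem, and obtain an entropy expansion on limit spaces of unbounded dimension.
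\end{minipage}

\section{Introduction}

Entropy formulas are among the main ways in which the heat equation detects Ricci curvature. Let $(M,g)$ be an $n$-dimensional Riemannian manifold, $\phi\in C^\infty(M)$ and $d\mu=e^{-\phi}dv$. The Witten Laplacian and its Bakry-Emery Ricci curvatures \cite{BE} are
\[
L=\Delta-\nabla\phi\cdot\nabla,\quad Ric(L)=Ric+\nabla^2\phi,\quad Ric_{m,n}(L)=Ric(L)-\frac{\nabla\phi\otimes\nabla\phi}{m-n}.
\]
Write the heat kernel of $L$ as $p_t(x,y)=(4\pi t)^{-m/2}e^{-f}$, and set
\[
W_m(x,t)=\int_M\left(t|\nabla_y f|^2+f-m\right)p_t(x,y)\,d\mu(y).
\]
Extending work of Perelman \cite{P} and Ni \cite{Ni}, X.-D. Li \cite{L1,L2} proved, under bounded geometry assumptions, that $W_m$ is non-increasing if $Ric_{m,n}(L)\geq0$. He also showed that it can be stationary only when $M=\mathbb R^n$ and $m=n$.

This theory has two limitations. First, it needs a finite $m\geq n$, although Hamilton's Harnack inequality \cite{H} holds under $Ric(L)\geq-K$ alone, with constants independent of the dimension \cite{L2}. Second, its rigidity statement sees only the top dimension. A collapsed manifold may look like $\mathbb R^k$, with $k<n$, over a long range of scales, and no $W_m$ with $m\geq n$ is nearly stationary there.

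In this paper we let the heat kernel choose $m$, as a function of the scale. We prove that this function can be nearly stationary only near an integer, with constants that do not depend on the dimension.

Throughout, $M$ is closed and connected, $\mu(M)=1$, and $\lambda_1$ is the first positive eigenvalue of $-L$. {\it The letters $C$ and $c$ denote positive absolute constants.} For $K\geq 0$ put
\[
a(t)=\frac{1-e^{-2Kt}}{K},\qquad b(t)=e^{2Kt}a(t),
\]
with $a(t)=b(t)=2t$ if $K=0$. The mean entropy and the normalized Fisher metric of the heat kernel are
\begin{align*}
H(t)&=-\iint p_t\log p_t\,d\mu\,d\mu,\\
G_t(x)&=a(t)\int_M\nabla_x\log p_t\otimes\nabla_x\log p_t\ p_t(x,y)\,d\mu(y).
\end{align*}
We view $G_t(x)$ as an endomorphism of $T_xM$, with eigenvalues $\gamma_1(x,t)\geq\dots\geq\gamma_n(x,t)$. The {\it effective dimension} is
\[
m(t)=\int_M\tr G_t\,d\mu=a(t)H'(t).
\]
When $K=0$, it is the value of $m$ for which $H-\frac m2\log(4\pi et)$ is stationary at time $t$.

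Our first statement is preparatory. Once the $W$-entropy is averaged over the base point, its formula involves only $Ric(L)$ and the topological dimension.

\begin{theorem}\label{T1}
Let $\mathcal W(t)=\int_MW_n(x,t)\,d\mu(x)$. For every potential $\phi$,
\begin{equation}\label{W}
\mathcal W'(t)=-2t\iint\left(\left|\nabla^2f-\frac g{2t}\right|^2+Ric(L)(\nabla f,\nabla f)\right)p_t\,d\mu\,d\mu .
\end{equation}
If $Ric(L)\geq-K$, then $0\leq G_t\leq I$, the tensor $G_t$ is non-increasing in $t$, and $m(0+)=n$.
\end{theorem}

The main result of the paper is the following quantization theorem.

\begin{theorem}\label{T2}
Suppose that $Ric(L)\geq-K$, and put $\Lambda=1+K/\lambda_1$. Let $t>0$, and let $k$ be an integer nearest to $m(t)$. Then
\begin{equation}\label{main}
\int_M\Big(\sum_{i\leq k}(1-\gamma_i)+\sum_{i>k}\gamma_i\Big)(x,t)\,d\mu(x)\leq C\Lambda\left(m(t)-m(6t)+K^2t^2m(t)\right).
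\end{equation}
In particular, if $Ric(L)\geq0$, then for all $t>0$,
\begin{equation}\label{quant}
\operatorname{dist}(m(t),\mathbb Z)\leq C\left(m(t)-m(6t)\right).
\end{equation}
\end{theorem}

So if the effective dimension drops by little between $t$ and $6t$, then at most points the Fisher metric is close to a projection, and its rank is the same at all these points. The heat kernel is then close to a Gaussian kernel in $k$ coordinates, see Remark \ref{Gauss}.

Since \eqref{quant} is linear, it can be iterated. This determines the entropy at every scale.

\begin{theorem}\label{T3}
Suppose that $Ric(L)\geq0$. Then there are times $\infty=\tau_0>\tau_1>\dots>\tau_n>\tau_{n+1}=0$ such that
\begin{equation}\label{stair}
|m(t)-k|\leq C\left[\left(\frac t{\tau_k}\right)^c+\left(\frac{\tau_{k+1}}t\right)^c\right],\qquad \tau_{k+1}\leq t\leq\tau_k,
\end{equation}
and, for all $t>0$,
\begin{align}
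\int_t^\infty\!\!\int_M\sum_{i=1}^n\left|\gamma_i(x,s)-1_{\{s<\tau_i\}}\right|d\mu(x)\frac{ds}s&\leq Cm(t),\label{sync}\\
\Big|H(t)+\frac12\sum_{i=1}^n\log^+\frac{\tau_i}t\Big|&\leq Cm(t).\label{prof}
\end{align}
Moreover $\left|\int_M\phi\,d\mu-\frac12\sum_i\log\tau_i\right|\leq Cn$. If $\phi$ is constant, this says that ${\rm Vol}(M)^{1/n}$ and $(\tau_1\cdots\tau_n)^{1/2n}$ agree up to an absolute factor.
\end{theorem}

Thus, up to an absolute constant per dimension, $M$ has at all scales the entropy of the flat torus with sides $\sqrt{\tau_i}$.

The next result shows that the Fisher information at a single time controls all smaller scales. It is a dimension-free counterpart of Colding's volume convergence \cite{Co}, since $\int\phi\,d\mu=\log{\rm Vol}(M)$ when $\phi$ is constant.

\begin{theorem}\label{T4}
Suppose that $Ric(L)\geq-K$, $Kt_0\leq1$ and $m(t_0)\geq n-\frac12$. Put $\eta=n-m(t_0)+nK^2t_0^2$. Then
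\[
n-m(t)\leq 2\eta\,(t/t_0)^{c/\Lambda}\qquad\text{for }0<t\leq t_0,
\]
and
\[
0\leq\frac n2\log\left(2\pi e\,b(t_0)\right)-H(t_0)-\int_M\phi\,d\mu\leq C\Lambda\eta.
\]
\end{theorem}

Because the constants are absolute, the dimension may tend to infinity along a sequence.

\begin{corollary}\label{C5}
Let $(X,d,\mu)$ be a compact measured Gromov-Hausdorff limit of closed weighted manifolds of arbitrary dimensions with $Ric(L)\geq-K$. Let $H_X(t)=-\int_X\Ent_\mu(P_t\delta_x)\,d\mu(x)$, where $P_t$ is the heat flow of $X$. As $t\to0$, either $H_X(t)/\log t\to\infty$, or there are an integer $k\geq0$ and a constant $h$ such that
\[
H_X(t)=\frac k2\log t+h+O(t^\alpha).
\]
Here $\alpha>0$ depends only on $K$ and the diameter of $X$.
\end{corollary}

\begin{remark}{\rm
For Ricci flow, the bound $G_t\leq I$ is due to Bamler \cite{Bam}. The monotonicity of $G_t$, its evolution equation, and splitting maps built from its large eigenvalues are due to Chow and Koirala \cite{CK}. Ge \cite{Ge} used the Fisher metric under $Ric\geq0$ to prove Gromov's volume growth conjecture. Section 2, including Theorem \ref{T1}, adapts these computations to the Witten Laplacian. A different $W$-entropy under $Ric(L)\geq-K$ was introduced by S. Li and X.-D. Li \cite{LL}.

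For $\phi=0$, the tensor $T_t$ of Section 4, a commutator form of Proposition \ref{Bianchi}, and an expansion similar to Lemma \ref{Stam} appear in the work of C. Li and R. Li \cite[Lemma 3.3]{LiLi}. There the constants depend on $n$, and the relevant dimension $n-2$ is fixed in advance by the hypotheses. Lemma \ref{Schur} is the almost-Schur argument of De Lellis and Topping \cite{DT}, see also Cheng \cite{Ch}. The new steps here are the dimension-free estimate of Proposition \ref{mixed} and the use of the Schur argument, across several scales, to make the rank constant.}
\end{remark}

\begin{remark}{\rm
Colding and Naber \cite{CN} proved that a Ricci limit space has a single dimension almost everywhere, and Bru\`e and Semola \cite{BS} extended this to $RCD(K,N)$ spaces. Both results assume an upper bound on the dimension and concern infinitesimal scales. Theorem \ref{T2} is an entropy version of this phenomenon which is quantitative at each scale and needs no such bound. It makes no assertion about tangent cones. We do not treat non-compact manifolds, and we do not determine the best exponent in \eqref{stair}.}
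\end{remark}

The paper is arranged as follows. Section 2 proves Theorem \ref{T1}. Section 3 shows that $G_t$ is close to a projection. Section 4 derives a Bianchi identity for the entropy, which is used in Section 5 to prove Theorem \ref{T2}. Section 6 contains the applications.

\section{The Fisher metric and the $W$-entropy formula}

We write $P_t=e^{tL}$, $\ell_t=\log p_t$, and
\[
d\nu_{x,t}=p_t(x,\cdot)\,d\mu,\qquad d\pi_t=p_t(x,y)\,d\mu(x)\,d\mu(y).
\]
We also put
\[
N_t(x)=-\int\ell_t\,d\nu_{x,t},\quad F_t=\frac{G_t}{a(t)},\quad J_t=\tr F_t,\quad m_t=\tr G_t .
\]
Tensors carry the Hilbert-Schmidt norm, and $\|\cdot\|_q$ is the norm of $L^q(\mu)$. As $M$ is closed, $\ell_t$ is smooth, and all differentiations under the integral sign below are justified.

Differentiating $\int p_t(x,y)\,d\mu(y)=1$ and the formula for $P_tu$ gives
\begin{equation}\label{score}
\begin{gathered}
\int\nabla_x\ell_t\,d\nu_{x,t}=0,\qquad \int\nabla_x^2\ell_t\,d\nu_{x,t}=-F_t(x),\\
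\nabla P_tu(x)=\int u\,\nabla_x\ell_t\,d\nu_{x,t}.
\end{gathered}
\end{equation}
A positive solution $u$ of $\partial_tu=Lu$ satisfies the two identities behind Hamilton's inequality (see \cite[Section 2]{L2}):
\begin{align*}
(\partial_t-L)(-u\log u)&=\frac{|\nabla u|^2}u,\\
(\partial_t-L)\frac{|\nabla u|^2}u&=-2u\left(|\nabla^2\log u|^2+Ric(L)(\nabla\log u,\nabla\log u)\right).
\end{align*}
Taking $u=p_t(\cdot,y)$ and integrating in $y$, we get
\begin{align}
(\partial_t-L)N_t&=J_t,\label{N}\\
(\partial_t-L)J_t&=-2\int\left(|\nabla_x^2\ell_t|^2+Ric(L)(\nabla_x\ell_t,\nabla_x\ell_t)\right)d\nu_{x,t}.\label{J}
\end{align}
In particular $H'(t)=\int J_t\,d\mu=m(t)/a(t)$.

Suppose that $Ric(L)\geq-K$, and let $u$ be smooth. By the Bochner formula, $e^{2K\sigma}P_\sigma|\nabla P_{t-\sigma}u|^2$ is non-decreasing in $\sigma\in[0,t]$. Moreover
\[
P_s(P_{t-s}u)^2-(P_tu)^2=2\int_0^sP_\sigma|\nabla P_{t-\sigma}u|^2d\sigma,\qquad a(s)=2\int_0^se^{-2K\sigma}d\sigma .
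\]
This gives the classical inequalities (see \cite{BGL}): for $0<s\leq t$,
\begin{equation}\label{BE}
|\nabla P_tu|^2\leq\frac{P_s(P_{t-s}u)^2-(P_tu)^2}{a(s)}\leq\frac{P_tu^2-(P_tu)^2}{a(t)}\leq e^{2Kt}P_t|\nabla u|^2.
\end{equation}
The last one says that $\nu_{x,t}$ satisfies the Poincar\'e inequality with constant $b(t)$.

\medskip
\noindent{\bf Proof of Theorem \ref{T1}}. By the symmetry of $p_t$, we have $\mathcal W=H+tH'-\frac n2\log(4\pi t)-n$, and the derivatives in \eqref{W} may be taken in $x$. By \eqref{score},
\[
\int\left|\nabla_x^2f-\frac g{2t}\right|^2d\nu_{x,t}=\int|\nabla_x^2\ell_t|^2d\nu_{x,t}-\frac{J_t}t+\frac n{4t^2}.
\]
Since $\mathcal W'=2H'+tH''-n/2t$, integrating \eqref{J} gives \eqref{W}.

Now assume $Ric(L)\geq-K$. Fix $x$ and a unit vector $v\in T_xM$, and let $u=\nabla_v\ell_t(x,\cdot)$. By \eqref{score},
\begin{equation}\label{u}
P_tu(x)=0,\qquad P_tu^2(x)=\nabla_vP_tu(x)=F_t(v,v).
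\end{equation}
Then \eqref{BE} gives $a(t)F_t(v,v)^2\leq F_t(v,v)$, that is, $G_t\leq I$.

Both $p_t(x,\cdot)$ and $q=\nabla_vp_t(x,\cdot)$ solve the heat equation, and $F_t(v,v)=\int q^2/p_t\,d\mu$. Integration by parts and the Poincar\'e inequality yield
\begin{equation}\label{dF}
\partial_tF_t(v,v)=-2\int|\nabla_y\nabla_v\ell_t|^2d\nu_{x,t}\leq-\frac2{b(t)}F_t(v,v).
\end{equation}
As $a'/a=2/b$, the tensor $G_t$ is non-increasing.

Finally, take a smooth $w$ with $\nabla w(x)=v$. By \eqref{score}, the Cauchy-Schwarz inequality and \eqref{BE},
\[
(\nabla_vP_tw)^2\leq F_t(v,v)\,b(t)\,P_t|\nabla w|^2\quad\text{at }x.
\]
Hence $G_t(v,v)\to1$ as $t\to0$, and $m(0+)=n$ by dominated convergence. \hfill$\square$

\medskip
From now on we assume $Ric(L)\geq-K$. We record two further facts. Taking the trace of the identity in \eqref{dF} and integrating in $x$ gives
\begin{equation}\label{energy}
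\iint|\nabla_x\nabla_y\ell_t|^2d\pi_t=\frac{m(t)}{a(t)b(t)}+\frac{|m'(t)|}{2a(t)}.
\end{equation}
Next, \eqref{J}, \eqref{score} and Jensen's inequality give $(\partial_t-L)J_t\leq-2|F_t|^2+2KJ_t$. Since $a'+2Ka=2$, it follows that
\begin{equation}\label{logistic}
(\partial_t-L)m_t\leq\frac2{a(t)}\tr(G_t-G_t^2).
\end{equation}

\section{Mixed derivatives of the logarithmic heat kernel}

For $0\leq s\leq t$ and $r=t-s$, define a smooth function on $M\times M$ by
\[
\Psi_{t,s}=(P_s\otimes P_r)\ell_t ,
\]
where $P_s$ acts on the first variable and $P_r$ on the second. Subscripts $1$ and $2$ denote derivatives in these variables. Put
\[
A_{s,r}(z)=2t\,\nabla_1\nabla_2\Psi_{t,s}(z,z).
\]
On Euclidean space this tensor is the identity. In general $A_{r,s}$ is the transpose of $A_{s,r}$.

\begin{proposition}\label{mixed}
Let $s,r>0$, $t=s+r$ and $\rho=2t/a(t)\in[1,1+2Kt]$. Put
\[
\delta=m(r)-m(t)+\rho\, e^{2Kt}\,t\,|m'(t)|+(\rho-1)^2m(t).
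\]
Then
\[
\int_M\tr\left((I-G_s)G_r\right)d\mu\leq\delta,\qquad \|A_{s,r}-G_r\|_2^2\leq2\delta .
\]
\end{proposition}

\noindent{\it Proof}. Fix $z\in M$. Let $E$ denote the expectation for $(x,y)$ distributed according to $\nu_{z,s}\otimes\nu_{z,r}$. Averaging this law over $z$ with respect to $\mu$ gives $\pi_t$. Put
\[
\xi=\nabla_z\ell_s(z,x),\qquad\zeta=\nabla_z\ell_r(z,y).
\]
These vectors are independent and centered, with covariances $F_s(z)$ and $F_r(z)$. Let
\[
R=\ell_t-E_x\ell_t-E_y\ell_t+E\ell_t,\qquad R_0=\frac{a(s)a(r)}{2t}\langle\xi,\zeta\rangle ,
\]
where $E_x$ and $E_y$ are the partial expectations. Write $A=A_{s,r}(z)$. By \eqref{score} and the independence of $\xi$ and $\zeta$,
\begin{equation}\label{AR}
A=2t\,E[R\,\xi\otimes\zeta],\qquad G_sG_r=2t\,E[R_0\,\xi\otimes\zeta].
\end{equation}

For each $y$, the function $R(\cdot,y)$ has mean zero. For each $x$, the $T_xM$-valued function $\nabla_xR(x,\cdot)$ has mean zero. Applying the Poincar\'e inequality first in $x$ and then in $y$, we obtain
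\[
ER^2\leq b(s)b(r)\,E|\nabla_x\nabla_y\ell_t|^2 .
\]
We expand the square $(R-R_0)^2$ and take traces in \eqref{AR}. This gives
\begin{equation}\label{Q}
Q(z):=\frac{4t^2\,E(R-R_0)^2}{a(s)a(r)}\leq4t^2e^{2Kt}E|\nabla_x\nabla_y\ell_t|^2-2\tr A+\tr(G_sG_r).
\end{equation}
The trace of $A$ can be integrated exactly. Indeed,
\[
\int_M\langle\nabla_zp_s(z,x),\nabla_zp_r(z,y)\rangle\,d\mu(z)=-\partial_tp_t(x,y),
\]
and therefore
\[
\int_M\tr A\,d\mu=-2t\iint\ell_t\,\partial_tp_t\,d\mu\,d\mu=2tH'(t)=\rho\,m(t).
\]
By \eqref{energy}, the first term on the right of \eqref{Q} has integral $\rho^2m(t)+\rho e^{2Kt}t|m'(t)|$. Since $\int\tr G_r\,d\mu=m(r)$, we conclude that
\begin{equation}\label{Qint}
\int_MQ\,d\mu+\int_M\tr\left((I-G_s)G_r\right)d\mu\leq\delta .
\end{equation}
Both integrands are non-negative, so the first assertion follows.

For any bilinear form $B$ on $T_zM$, the bounds $G_s,G_r\leq I$ give
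\[
E\,B(\xi,\zeta)^2\leq\frac{|B|^2}{a(s)a(r)}.
\]
By \eqref{AR} and the Cauchy-Schwarz inequality, it follows that $|A-G_sG_r|^2\leq Q$. Also
\[
|(I-G_s)G_r|^2=\tr\left((I-G_s)^2G_r^2\right)\leq\tr\left((I-G_s)G_r\right).
\]
Together with \eqref{Qint}, these two bounds prove the second assertion. \hfill$\square$

\begin{remark}\label{Gauss}{\rm
Take $s=r$, and let $U_z=a(r)\nabla_z\ell_r(z,\cdot):M\to T_zM$. Under $\nu_{z,r}$ this map is centered, with covariance $a(r)G_r(z)$. Inequality \eqref{Qint} shows that
\[
\log p_{2r}(x,y)=f_z(x)+f_z(y)-\frac{|U_z(x)-U_z(y)|^2}{8r}+e_z(x,y)
\]
for some function $f_z$, with $\int_ME\,e_z^2\,d\mu(z)\leq\delta/4$.}
\end{remark}

\section{A Bianchi identity for the entropy}

Proposition \ref{mixed} with $s=r$ shows that $G_r$ is nearly a projection, but its rank could still vary over $M$. To exclude this we use a divergence identity, as in Schur's lemma. Write $\dv T=e^\phi\operatorname{div}(e^{-\phi}T)$, and define
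\[
T_t=\frac1t\int_0^tA_{s,t-s}\,ds,\qquad Y_t(z)=\int_0^t\Psi_{t,s}(z,z)\,ds .
\]
The tensor $T_t$ is symmetric.

\begin{proposition}\label{Bianchi}
For every $t>0$, we have $\dv T_t=\nabla\left(N_t+\frac12LY_t\right)$.
\end{proposition}

\noindent{\it Proof}. For smooth functions $u$ and $w$,
\begin{align*}
\dv(\nabla u\otimes\nabla w+\nabla w\otimes\nabla u)&=Lu\,\nabla w+Lw\,\nabla u+\nabla\langle\nabla u,\nabla w\rangle\\
&=\tfrac12\nabla L(uw)+\tfrac12\left(Lu\,\nabla w-u\nabla Lw-w\nabla Lu+Lw\,\nabla u\right).
\end{align*}
Finite sums of products $u(z_1)w(z_2)$ are dense in $C^3(M\times M)$. Let $\Phi$ be any smooth function on $M\times M$, and let $\varphi$ and $B$ be the restrictions of $\Phi$ and $\nabla_1\nabla_2\Phi$ to the diagonal. It follows that, on the diagonal,
\[
\dv(B+B^{T})=\tfrac12\nabla L\varphi+\tfrac12(\nabla_2-\nabla_1)(L_1-L_2)\Phi .
\]
Take $\Phi=\Psi_{t,s}$, for which $(L_1-L_2)\Psi_{t,s}=\partial_s\Psi_{t,s}$. Integrating over $s\in[0,t]$, we get
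\[
\dv T_t=\tfrac12\nabla LY_t+\tfrac12\Big[(\nabla_2-\nabla_1)\Psi_{t,s}\Big]_{s=0}^{s=t}.
\]
On the diagonal we have $\Psi_{t,t}=-N_t$, and $\nabla_2\Psi_{t,t}=0$ by \eqref{score}. Hence
\begin{equation}\label{end}
\nabla_1\Psi_{t,t}(z,z)=-\nabla N_t(z).
\end{equation}
By symmetry, $\nabla_1\Psi_{t,0}=0$ and $\nabla_2\Psi_{t,0}=-\nabla N_t$ on the diagonal. So the bracket equals $2\nabla N_t$. \hfill$\square$

\medskip
We have no useful bound on $Y_t$ itself. However, its change between two times can be computed up to a small error. For this we use the following estimate, which rests on the projection property of scores underlying Stam's inequality \cite{St}.

\begin{lemma}\label{Stam}
For $0<r\leq t$, let $\Xi=a(t)(I\otimes P_{t-r})\ell_t-a(r)\ell_r$. Then
\[
\iint|\nabla_x\Xi|^2d\pi_r\leq a(r)\left(m(r)-m(t)\right).
\]
\end{lemma}

\noindent{\it Proof}. Fix $x$ and $v\in T_xM$. Let $u=\nabla_v\ell_t(x,\cdot)$ and $w=P_{t-r}u$. By \eqref{u}, \eqref{BE} and \eqref{score},
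\[
\int w^2d\nu_{x,r}\leq\frac{a(r)}{a(t)}F_t(v,v),\qquad\int w\,\nabla_v\ell_r\,d\nu_{x,r}=\nabla_vP_rw(x)=F_t(v,v).
\]
Expanding the square, we find
\[
\int\left(a(t)w-a(r)\nabla_v\ell_r\right)^2d\nu_{x,r}\leq a(r)(G_r-G_t)(v,v).
\]
Now sum over an orthonormal basis and integrate in $x$. \hfill$\square$

\begin{proposition}\label{two}
For $0<r<t$ there is a smooth function $V$ such that
\[
\dv\left(a(t)T_t-a(r)T_r\right)=\nabla\left(\int_r^t\left(a'(s)N_s+m_s\right)ds+LV\right)
\]
and $\|\nabla V\|_2^2\leq2t^3e^{2Kt}\left(m(r)-m(t)\right)$.
\end{proposition}

\noindent{\it Proof}. Put
\[
V=\tfrac12\left(a(t)Y_t-a(r)Y_r\right)+\int_r^ta(s)N_s\,ds .
\]
By \eqref{N}, we have $\partial_s(aN_s)-aLN_s=a'N_s+m_s$. So the identity follows from Proposition \ref{Bianchi}.

Let $\beta_{t,s}(z)=a(t)\nabla_1\Psi_{t,s}(z,z)$. Since $\Psi_{t,s}(z_1,z_2)=\Psi_{t,t-s}(z_2,z_1)$, we have $a(t)\nabla Y_t=2\int_0^t\beta_{t,s}\,ds$. By \eqref{end}, $\beta_{s,s}=-a(s)\nabla N_s$. Therefore
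\begin{equation}\label{dV}
\nabla V=\int_0^r(\beta_{t,s}-\beta_{r,s})\,ds+\int_r^t(\beta_{t,s}-\beta_{s,s})\,ds .
\end{equation}
For $s\leq r$, the field $\beta_{t,s}-\beta_{r,s}$ is the restriction of $\nabla_1(P_s\otimes P_{r-s})\Xi$ to the diagonal. By \eqref{BE} and Jensen's inequality,
\[
|\nabla_1(P_s\otimes P_{r-s})\Xi|^2\leq e^{2Ks}(P_s\otimes P_{r-s})|\nabla_x\Xi|^2 .
\]
Integrating over the diagonal and using Lemma \ref{Stam}, we obtain
\[
\|\beta_{t,s}-\beta_{r,s}\|_2^2\leq e^{2Ks}a(r)\left(m(r)-m(t)\right).
\]
For $s\in[r,t]$, the same bound holds with $r$ replaced by $s$. Hence each integrand in \eqref{dV} has squared norm at most $2te^{2Kt}(m(r)-m(t))$. \hfill$\square$

\begin{lemma}\label{Schur}
If $T$ is a smooth symmetric tensor and $\dv T=\nabla w$, then
\[
\Big\|w-\int_Mw\,d\mu\Big\|_2^2\leq\Lambda\|T\|_2^2 .
\]
\end{lemma}

\noindent{\it Proof}. Solve $Lu=w-\int w\,d\mu$. Integrating by parts twice gives
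\[
\|Lu\|_2^2=-\int\langle\nabla w,\nabla u\rangle\,d\mu=\int\langle T,\nabla^2u\rangle\,d\mu .
\]
The integrated Bochner formula gives $\|\nabla^2u\|_2^2\leq\|Lu\|_2^2+K\|\nabla u\|_2^2\leq\Lambda\|Lu\|_2^2$. The Cauchy-Schwarz inequality finishes the proof. \hfill$\square$

\section{Proof of Theorem \ref{T2}}

By scaling we may take $t=1$. Put
\[
D=m(1)-m(6)+K^2m(1),\qquad I(k)=\int_M\sum_i\left|\gamma_i(x,1)-1_{\{i\leq k\}}\right|d\mu(x).
\]
The left side of \eqref{main} is $I(k)$.

It suffices to find one integer $k'\in[0,n]$ with $I(k')\leq C\Lambda D$. Indeed, $|m(1)-k'|\leq I(k')$. So an integer $k$ nearest to $m(1)$ satisfies $|k-k'|\leq2I(k')$, and hence $I(k)\leq3I(k')$.

Let $K_0\leq1$ be a small absolute constant, to be fixed in Step 3. If $K\geq K_0$, then $I(0)=m(1)\leq K_0^{-2}D$, and we are done. So we assume $K\leq K_0$.

\medskip
\noindent{\it Step 1. The local rank.} Since $\int_2^6|m'|\leq D$, there is $s_0\in[2,3]$ such that the four times $s_j=s_0+j$ satisfy
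\[
\sum_{j=0}^3|m'(s_j)|\leq D .
\]
For $s\in[1,6]$ we have $0\leq G_1-G_s\leq I$. Therefore
\begin{equation}\label{close}
\|G_1-G_s\|_2^2\leq\|m_1-m_s\|_1\leq D .
\end{equation}
Let $r=s_0/2$. Proposition \ref{mixed}, with both times equal to $r$, gives $\int\tr(G_r-G_r^2)\,d\mu\leq CD$. For $s\in[1,6]$, the tensor $G_s-G_r$ is semidefinite, so
\[
\left|\tr(G_s-G_s^2)-\tr(G_r-G_r^2)\right|=\left|\tr\left((G_s-G_r)(I-G_s-G_r)\right)\right|\leq|m_s-m_r| .
\]
It follows that
\begin{equation}\label{proj}
\int_M\tr(G_s-G_s^2)\,d\mu\leq CD,\qquad1\leq s\leq6 .
\end{equation}
Let $\kappa(x)$ be the number of eigenvalues of $G_1(x)$ that exceed $\frac12$. Since $\min(\gamma,1-\gamma)\leq2\gamma(1-\gamma)$ on $[0,1]$, we get
\begin{equation}\label{kappa}
\|m_1-\kappa\|_1\leq CD,\qquad I(k')\leq CD+\|\kappa-k'\|_1\quad\text{for }0\leq k'\leq n.
\end{equation}

By \eqref{logistic}, at the time $s=s_0$,
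\[
-Lm_s\leq\frac2{a(s)}\tr(G_s-G_s^2)-\partial_sm_s .
\]
The right side is non-negative and has integral at most $CD$, while the left side has integral zero. Hence $\|Lm_{s_0}\|_1\leq CD$, and so $\|P_\sigma m_{s_0}-m_{s_0}\|_1\leq CD$ for $0\leq\sigma\leq1$. Since $P_\sigma$ is a contraction of $L^1(\mu)$, \eqref{close} and \eqref{kappa} now give
\begin{equation}\label{inv}
\|P_\sigma m_s-\kappa\|_1+\|P_\sigma\kappa-\kappa\|_1\leq CD,\qquad0\leq\sigma\leq1,\quad1\leq s\leq6 .
\end{equation}

We write $u\approx w$ if
\[
u-w=\text{constant}+e_1+e_2,\qquad\|e_1\|_1\leq C\Lambda D,\quad\|e_2\|_2^2\leq C\Lambda D .
\]
This relation is preserved by $P_1$ and by linear combinations with bounded coefficients. Our aim is to prove that $\kappa\approx0$.

\medskip
\noindent{\it Step 2. The Schur argument.} The tensor $T_{s_j}$ is the average of the symmetric parts of $A_{s_j-r,r}$ over $r\in[s_j/2,s_j]$, and this interval lies in $[1,6]$. By Proposition \ref{mixed} and \eqref{close},
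\[
\|T_{s_j}-G_1\|_2^2\leq CD,\qquad0\leq j\leq3 .
\]
For $j=0,1,2$, put $\alpha_j=a(s_{j+1})-a(s_j)=e^{-2Ks_j}a(1)$, which lies between two positive absolute constants. Define
\[
S_j=\frac{a(s_{j+1})T_{s_{j+1}}-a(s_j)T_{s_j}}{\alpha_j},\qquad\overline N_j=\int_0^1N_{s_j+\sigma}\,\frac{a'(\sigma)}{a(1)}\,d\sigma ,
\]
\[
M_j=\overline N_j+\frac1{\alpha_j}\int_{s_j}^{s_{j+1}}m_s\,ds .
\]
Then $\|S_j-G_1\|_2^2\leq CD$. Since $a'(s_j+\sigma)/\alpha_j=a'(\sigma)/a(1)$, Proposition \ref{two} gives
\[
\dv S_j=\nabla(M_j+LV_j),\qquad\|\nabla V_j\|_2^2\leq CD .
\]
Apply Lemma \ref{Schur} to $S_{j+1}-S_j$, for $j=0,1$. It shows that
\[
M_{j+1}-M_j+L(V_{j+1}-V_j)\approx0 .
\]
The spectral theorem gives $\|P_1LV_j\|_2\leq\|\nabla V_j\|_2$, so $P_1(M_{j+1}-M_j)\approx0$. By \eqref{inv}, this means that
\begin{equation}\label{first}
P_1(\overline N_{j+1}-\overline N_j)\approx\left(\frac1{\alpha_j}-\frac1{\alpha_{j+1}}\right)\kappa,\qquad j=0,1 .
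\end{equation}

\medskip
\noindent{\it Step 3. Elimination of the entropy.} By \eqref{N} and Duhamel's formula,
\[
N_{s+1}-P_1N_s=\int_0^1\frac{P_{1-\tau}m_{s+\tau}}{a(s+\tau)}\,d\tau .
\]
We average this over $s=s_j+\sigma$ and use \eqref{inv}. For $j=0,1$ we obtain
\[
\overline N_{j+1}-P_1\overline N_j\approx c_j\kappa,\qquad c_j=\int_0^1\!\!\int_0^1\frac{a'(\sigma)}{a(1)\,a(s_j+\sigma+\tau)}\,d\tau\,d\sigma .
\]
Subtracting these two relations and applying $P_1$ gives
\[
P_1(\overline N_2-\overline N_1)-P_1P_1(\overline N_1-\overline N_0)\approx(c_1-c_0)\kappa .
\]
We evaluate the left side by \eqref{first} and \eqref{inv}. The result is $\omega\kappa\approx0$, where
\[
\omega=c_0-c_1-\left(\frac1{\alpha_0}-\frac2{\alpha_1}+\frac1{\alpha_2}\right).
\]
The number $\omega$ is a continuous function of $(K,s_0)$ alone. At $K=0$ all the $\alpha_j$ equal $2$, and
\[
\omega=\int_0^1\!\!\int_0^1\frac{d\tau\,d\sigma}{2(s_0+\sigma+\tau)(s_0+\sigma+\tau+1)}\geq\frac1{60}.
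\]
Fix $K_0$ so that $\omega\geq1/100$ for all $K\leq K_0$ and $s_0\in[2,3]$. Then $\kappa\approx0$.

\medskip
\noindent{\it Step 4. Integrality.} We have shown that $\kappa=h+e_1+e_2$, where $h$ is a constant and $\|e_1\|_1+\|e_2\|_2^2\leq C\Lambda D$. Let $k'$ be an integer nearest to $h$. Wherever $\kappa\neq k'$,
\[
1\leq|\kappa-k'|\leq2|\kappa-h|\leq4\max(|e_1|,|e_2|).
\]
Since $|\kappa-k'|\leq|\kappa-k'|^2$, we get $|\kappa-k'|\leq4|e_1|+16e_2^2$ everywhere. Hence $\|\kappa-k'\|_1\leq C\Lambda D$.

If $k'\notin[0,n]$, replacing it by the nearer of $0$ and $n$ only improves this bound. By \eqref{kappa}, $I(k')\leq C\Lambda D$, which proves \eqref{main}. Inequality \eqref{quant} follows because $|m(1)-k|\leq I(k)$. \hfill$\square$

\section{Entropy profile, $\varepsilon$-regularity and limit spaces}

Let $C_0\geq1$ be the constant in \eqref{main}. We use the following standard consequence of the short time expansion of the heat kernel:
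\begin{equation}\label{short}
\lim_{t\to0}\left(H(t)-\frac n2\log(4\pi et)\right)=-\int_M\phi\,d\mu .
\end{equation}

\noindent{\bf Proof of Theorem \ref{T3}}. Here $K=0$. The function $m$ is continuous and non-increasing, with $m(0+)=n$. As $t\to\infty$, $p_t\to1$ exponentially fast in $C^1$, so $m(t)\to0$ and $H(t)\to0$. For $1\leq i\leq n$, choose $\tau_i$ with $m(\tau_i)=i-\frac12$.

Fix $k$, and put $\varepsilon=m-k$. On $[\tau_{k+1},\tau_k]$ we have $|\varepsilon|\leq\frac12$, and Theorem \ref{T2} gives
\[
|\varepsilon(t)|\leq C_0\left(\varepsilon(t)-\varepsilon(6t)\right).
\]
With $\theta=C_0/(1+C_0)$, it follows that
\[
\varepsilon(6t)\leq\theta\,\varepsilon(t)\ \ \text{if }\varepsilon(t)\geq0,\qquad|\varepsilon(t)|\leq\theta\,|\varepsilon(6t)|\ \ \text{if }\varepsilon(t)\leq0 .
\]
If $\varepsilon(t)>0$, the first inequality yields $\varepsilon(t)\leq\theta^j/2$ whenever $6^{-j}t\geq\tau_{k+1}$. If $\varepsilon(t)<0$, the second yields $|\varepsilon(t)|\leq\theta^j/2$ whenever $6^jt\leq\tau_k$. This proves \eqref{stair}.

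The number $k(s)=\#\{i:s<\tau_i\}$ is an integer nearest to $m(s)$. So \eqref{sync} follows by integrating \eqref{main}, because
\[
\int_t^\infty\left(m(s)-m(6s)\right)\frac{ds}s=\int_t^{6t}m(s)\frac{ds}s\leq m(t)\log6 .
\]
Moreover
\[
H(t)=-\int_t^\infty m(s)\frac{ds}{2s},\qquad\int_t^\infty k(s)\frac{ds}s=\sum_i\log^+\frac{\tau_i}t,
\]
so \eqref{sync} implies \eqref{prof}. The last assertion follows by letting $t\to0$ in \eqref{prof} and using \eqref{short}. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{T4}}. The function $\varepsilon=n-m$ is non-negative, non-decreasing, and at most $\frac12$ on $(0,t_0]$. Let $\theta=C_0\Lambda/(1+C_0\Lambda)$, so that $\theta\geq\frac12$. For $t\leq t_0$, Theorem \ref{T2} gives
\[
\varepsilon(t)\leq\theta\left(\varepsilon(6t)+nK^2t^2\right).
\]
By induction on $j$,
\[
\varepsilon(6^{-j}t_0)\leq\theta^j\Big(\varepsilon(t_0)+nK^2t_0^2\sum_{i=1}^j\theta^{1-i}36^{-i}\Big)\leq\theta^j\eta .
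\]
Write $\theta=6^{-\alpha}$. Then $\alpha\geq c/\Lambda$, and by monotonicity $\varepsilon(t)\leq2\eta(t/t_0)^\alpha$ on $(0,t_0]$. This is the first assertion.

Since $(\log b)'=2/a$ and $H'=m/a$, the limit \eqref{short} gives
\[
\frac n2\log\left(2\pi e\,b(t_0)\right)-H(t_0)-\int_M\phi\,d\mu=\int_0^{t_0}\frac{\varepsilon(t)}{a(t)}\,dt .
\]
As $a(t)\geq ct$ for $Kt\leq1$, the integral lies between $0$ and $C\eta/\alpha$. \hfill$\square$

\medskip
\noindent{\bf Proof of Corollary \ref{C5}}. Let $(M_i,g_i,\mu_i)$ be the approximating manifolds, embedded together with $X$ in one compact metric space. We use the following facts from \cite{AGS,GMS}.
\begin{itemize}
\item[(i)] The support of $\mu$ is an $RCD(-K,\infty)$ space, and $\Ent_{\mu_i}$ $\Gamma$-converges to $\Ent_\mu$ with respect to the Wasserstein distance $W_2$.
\item[(ii)] If $x_i\to x\in\operatorname{supp}\mu$, then $P_t\delta_{x_i}\to P_t\delta_x$ in $W_2$.
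\item[(iii)] On each of these spaces, $\Ent(P_t\delta_x)$ is continuous in $t>0$, and for all probability measures $\nu,\nu'$ and all $s>0$,
\[
\Ent(P_s\nu)\leq\Ent(\nu')+C(K,s)\,W_2^2(\nu,\nu').
\]
\end{itemize}
Let $x_i\to x\in\operatorname{supp}\mu$ and $0<s<t$. Apply (iii) with $\nu=P_{t-s}\delta_{x_i}$, taking for $\nu'$ a recovery sequence for $P_{t-s}\delta_x$. This gives
\[
\limsup_i\Ent(P_t\delta_{x_i})\leq\Ent(P_{t-s}\delta_x).
\]
Letting $s\to0$ and using the lower bound in (i), we get $\Ent(P_t\delta_{x_i})\to\Ent(P_t\delta_x)$. Taking $\nu'=\mu_i$ in (iii) shows that these entropies are uniformly bounded for fixed $t$. Hence $H_{M_i}(t)\to H_X(t)$ for every $t>0$.

The functions $H_{M_i}$ are concave, since $m/a$ is non-increasing. So, outside a countable set, their effective dimensions converge to the non-increasing function $m_X=aH_X'$. By \cite{CW}, $\lambda_1(M_i)$ has a positive lower bound depending only on $K$ and the diameter. We may therefore use a common $\Lambda$ in Theorem \ref{T2}. Outside a countable set, we obtain
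\[
\operatorname{dist}(m_X(t),\mathbb Z)\leq C_0\Lambda\left(m_X(t)-m_X(6t)+K^2t^2m_X(t)\right).
\]

If $m_X(0+)=\infty$, then $H_X(t)/\log t\to\infty$. Otherwise, letting $t\to0$ shows that $k=m_X(0+)$ is an integer. Choose $t_0$ small, with all $6^{-j}t_0$ outside the exceptional set. The iteration in the proof of Theorem \ref{T4}, with $k$ in place of $n$, gives $k-m_X(t)=O(t^\alpha)$, where $c/\Lambda\leq\alpha<1$. Thus $H_X'(t)=k/2t+O(t^{\alpha-1})$ almost everywhere, and integration completes the proof. \hfill$\square$

\end{document}
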